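\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\thref[1]{Theorem \ref{#1}}
\newcommand\leref[1]{Lemma \ref{#1}}
\newcommand\coref[1]{Corollary \ref{#1}}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Ud}{\mathrm{U}(d)}
\newcommand{\Cset}{\mathbb C}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Had}{\mathcal{H}_d}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pt}{\tilde{P}}
\newcommand{\Tt}{\tilde{T}}
\newcommand{\Ht}{\tilde{H}}
\newcommand{\Vt}{\tilde{V}}
\newcommand{\Dt}{\tilde{D}}
\newcommand{\Et}{\tilde{E}}
\newcommand{\et}{\tilde{e}}
\newcommand{\vt}{\tilde{v}}
\newcommand{\hti}{\tilde{h}}
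\newcommand{\Span}{\mathrm{span}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title[Cartan subalgebras and unitary designs]{Orthogonal Cartan subalgebras and unitary designs of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
In 2017 Nakata, Hirche, Koashi and Winter proved that $O(t)$ alternations of random unitaries, diagonal in two Fourier conjugate bases of $\Cset^d$, give an approximate unitary $t$-design if $d$ is at least of order $t^2(t!)^2$. They left open the case of larger $t$. We remove the restriction on $t$, and we allow any pair of mutually unbiased bases. Such a pair determines two Cartan subalgebras of $\gl_d(\Cset)$. We show that in every nontrivial irreducible representation of $\Ud$ the cosine of the angle between their zero weight spaces is at most $\min\{2/\sqrt5,\,Kd^{-1/14}\}$, where $K$ is an absolute constant. The proof rests on the recurrence relations which describe the action of one subalgebra on the weight spaces of the other. Explicit examples show that $1/14$ cannot be replaced by a number larger than $1/2$.
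\end{abstract}

\section{Introduction}\label{se1}

Let $d\geq2$, let $\xi_1,\dots,\xi_d$ be the standard basis of $\Cset^d$, and let $w_1,\dots,w_d$ be a second orthonormal basis. The two bases are called mutually unbiased if all inner products $\langle\xi_a,w_j\rangle$ have the same modulus. The unitary matrices which are diagonal in the first basis form a maximal torus $T$ of $\Ud$, and those which are diagonal in the second one form a maximal torus $\Tt$. If we multiply random elements of $T$ and $\Tt$ in turn, we get a random walk on $\Ud$. In a unitary representation, averaging over a torus is the orthogonal projection onto its fixed vectors. The speed of the walk is therefore governed by the angle between two subspaces, and we give this quantity a name.

\begin{Definition}\label{de1.1}
Let $\Had$ be the set of unitary $d\times d$ matrices $U=(u_{a,j})$ such that $|u_{a,j}|^2=1/d$ for all $a$ and $j$. For $U\in\Had$ we use the following notations:
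\begin{itemize}
\item[(i)] $w_1,\dots,w_d$ are the columns of $U$, and $\Tt=UTU^{-1}$;
\item[(ii)] in a unitary representation of $\Ud$, $P$ and $\Pt$ are the orthogonal projections onto the vectors fixed by $T$ and by $\Tt$, respectively;
\item[(iii)] $\eta(U)$ is the supremum of the operator norm $\|\Pt P\|$ over all nontrivial irreducible unitary representations of $\Ud$.
\end{itemize}
\end{Definition}

The elements of $\Had$ are the complex Hadamard matrices, normalized to be unitary. They include the character tables of the abelian groups of order $d$, and in particular the Fourier and Walsh matrices. They correspond to orthogonal pairs of Cartan subalgebras in the sense of \cite{KT}.

Nakata, Hirche, Koashi and Winter \cite{NHKW}, following work on second moments in \cite{NHMW}, studied the random matrix
\begin{equation}\label{1.1}
g_\ell=D_0\Dt_1D_1\Dt_2D_2\cdots\Dt_\ell D_\ell,
\end{equation}
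where $D_i\in T$ and $\Dt_i\in\Tt$ are independent and uniformly distributed. Its moments of order $t$ are compared with those of the Haar measure by
\begin{equation}\label{1.2}
\delta_t(g_\ell)=\Bigl\|\Ex\, g_\ell^{\otimes t}\otimes\bar g_\ell^{\otimes t}-\int_{\Ud}g^{\otimes t}\otimes\bar g^{\otimes t}\,dg\Bigr\|.
\end{equation}
When $U$ is a character table and $d$ is at least of order $t^2(t!)^2$, they proved that $\delta_t(g_1)=O(t^2(t!)^2/d)$. They deduced that $O(t+\log(1/\varepsilon)/\log d)$ repetitions give an $\varepsilon$-approximate unitary $t$-design, as long as $t!$ is at most a small power of $d$. The case of larger $t$ is stated as an open question at the end of their section on one qudit. The question is a quantitative one, since the walk converges for every fixed $d$.

There has been progress in two directions since then. For the Walsh matrix, Gulati, Khurana and Tomer \cite{GKT} showed that five diagonal layers give a strong pseudorandom unitary, which settles a conjecture of Ji, Liu and Song \cite{JLS}. Pseudorandomness refers to efficient algorithms, and hence to orders $t$ much smaller than $d$. In the other direction, spectral gaps bounded below by a constant, for all $t$ and all $d=2^n$, are known for several other walks. Chen et al.\ \cite{CHH} treated a product of random Clifford, permutation and phase matrices, and Baer and Haah \cite{BH} treated random Pauli rotations and brickwork circuits. For the Walsh matrix it should be possible to transfer a small constant gap from \cite{BH} to the walk \eqref{1.1} through the Clifford group. Such a comparison is not available for a general $U\in\Had$, and it would not give a bound on $\delta_t(g_1)$ which tends to zero as $d$ grows.

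Our main result, \thref{th5.3}, is that
\begin{equation}\label{1.3}
\sup_{t\geq1}\delta_t(g_1)\leq\eta(U)^2\leq\min\Bigl\{\frac45,\ \frac{K}{d^{1/7}}\Bigr\}
\quad\text{for all $d\geq2$ and all $U\in\Had$,}
\end{equation}
where $K$ is an absolute constant. It follows that $O(t+\log(1/\varepsilon)/\log d)$ repetitions give an $\varepsilon$-approximate $t$-design, even with relative error, for every $t$ and every pair of mutually unbiased bases. This answers the question in \cite{NHKW}. A constant gap alone would give a number of repetitions larger by the factor $\log d$. To our knowledge, no bound on $\sup_t\delta_t(g_1)$ tending to zero was known for any family of matrices $U$.

The method comes from Iliev's interpretation \cite{I} of the multivariate Krawtchouk polynomials of Griffiths \cite{G}, which extends the work of Iliev and Terwilliger \cite{IT}. There one takes two Cartan subalgebras fixed by an antiautomorphism, and one uses that each of them moves a weight space of the other only to adjacent weights. The resulting recurrence relations are those of the Krawtchouk polynomials if the module is a symmetric power. We use the same relations in an arbitrary irreducible module, where no explicit solution is available. After grouping the weights of one subalgebra into parallel hyperplanes, a zero weight vector of the other satisfies a three-term recurrence relation with operator coefficients. We show that a solution of such a relation cannot concentrate on one hyperplane when the coefficients almost commute. For a random choice of the hyperplanes they do almost commute, provided that the Casimir eigenvalue is large. The remaining modules are handled by a direct estimate.

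In the last section we consider some examples, including the Krawtchouk polynomials themselves. We show there that $\eta(U)^2\geq1/d$ for every character table with $d\geq4$. A power of $d$ is thus the true order of decay in \eqref{1.3}, but we do not determine the best exponent.

\section{Orthogonal Cartan subalgebras of $\gl_d(\Cset)$}\label{se2}

Fix $U\in\Had$. Inner products are conjugate linear in the first argument. The letter $K$ denotes an absolute constant, whose value may change from one line to the next. We set
$$e_{a,b}=\xi_a\xi_b^*,\qquad \et_{j,k}=w_jw_k^*=Ue_{j,k}U^{-1},$$
and we consider the Cartan subalgebras
$$H=\Span\{e_{1,1},\dots,e_{d,d}\},\qquad \Ht=\Span\{\et_{1,1},\dots,\et_{d,d}\}.$$
Both are preserved by the antiautomorphism $Z\mapsto Z^*$. Since $U^*\in\Had$, they play symmetric roles. We have
\begin{equation}\label{2.1}
\et_{j,j}=\sum_{a,b}u_{a,j}\bar u_{b,j}\,e_{a,b},
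\end{equation}
and quadratic expressions in these elements involve the numbers
\begin{equation}\label{2.2}
\kappa_{a,b,a',b'}=\sum_{j=1}^du_{a,j}\bar u_{b,j}u_{a',j}\bar u_{b',j}.
\end{equation}

\begin{Lemma}\label{le2.1}
We always have $|\kappa_{a,b,a',b'}|\leq1/d$. Suppose that the multisets $\{a,a'\}$ and $\{b,b'\}$ have a common element. Then $\kappa_{a,b,a',b'}=1/d$ if they are equal, and $\kappa_{a,b,a',b'}=0$ otherwise.
\end{Lemma}

\begin{proof}
Each term in \eqref{2.2} has modulus $d^{-2}$. The sum is symmetric in $a,a'$ and in $b,b'$, so for the second statement we may assume that $a=b$. Then it equals $d^{-1}\sum_ju_{a',j}\bar u_{b',j}=d^{-1}\delta_{a',b'}$.
\end{proof}

\section{The zero weight spaces}\label{se3}

In Sections \ref{se3}--\ref{se5}, $\pi$ is a nontrivial irreducible unitary representation of $\Ud$ on a space $V$. Let $\rho$ be the corresponding representation of $\gl_d(\Cset)$, so that $\rho(Z^*)=\rho(Z)^*$. We write $E_{a,b}=\rho(e_{a,b})$ and $\Et_{j,k}=\rho(\et_{j,k})$, and we regard weights as vectors in $\Zset^d$. The ranges of $P$ and $\Pt$ are the zero weight spaces
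$$V_0=\{v\in V:\rho(H)v=0\},\qquad \Vt_0=\{v\in V:\rho(\Ht)v=0\}=\pi(U)V_0.$$
We assume that $V_0\neq0$, since otherwise $\Pt P=0$. The scalar matrices then act trivially, and the highest weight $\lambda=(\lambda_1\geq\cdots\geq\lambda_d)$ has coordinate sum zero. Let $r\geq1$ be the sum of its positive coordinates.

The Casimir operator
\begin{equation}\label{3.1}
\sum_{a,b}E_{a,b}^*E_{a,b}=\sum_{j,k}\Et_{j,k}^*\Et_{j,k}
\end{equation}
acts on $V$ as the scalar $\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j)$, see for instance \cite{GW}. We denote this scalar by $d\sigma^2$, with $\sigma>0$. If $\lambda$ has $m$ positive coordinates, the terms with $i\leq m<j$ add up to $(d-m)r+mr=dr$. Hence
\begin{equation}\label{3.2}
\sigma^2\geq r\geq1.
\end{equation}

\begin{Lemma}\label{le3.1}
Let $Z$ be a random matrix and let $v\in V_0$ be a fixed unit vector. If $\Ex|\xi_a^*Z\xi_b|^2\leq A/d$ for all $a\neq b$, then $\Ex\|\rho(Z)v\|^2\leq A\sigma^2$. The same holds for $\Vt_0$, with $w_1,\dots,w_d$ in place of $\xi_1,\dots,\xi_d$.
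\end{Lemma}

\begin{proof}
We have $E_{a,a}v=0$, and the vectors $E_{a,b}v$ with $a\neq b$ have distinct weights $\xi_a-\xi_b$. Thus $\|\rho(Z)v\|^2=\sum_{a\neq b}|\xi_a^*Z\xi_b|^2\|E_{a,b}v\|^2$, and we apply \eqref{3.1}.
\end{proof}

The next lemma gives a gap in every module. Its proof is the second moment method for the sum of the squares of the $\Ht$-weights. Casimir operators were used to bound the gap of a different walk by Haah, Liu and Tan \cite{HLT}.

\begin{Lemma}\label{le3.2}
We have $\|\Pt P\|^2\leq4/5$.
\end{Lemma}

\begin{proof}
Let $v\in V_0$ be a unit vector and consider
$$Q=\sum_{j=1}^d\Et_{j,j}^2=\sum_{a,b,a',b'}\kappa_{a,b,a',b'}E_{a,b}E_{a',b'},$$
where we used \eqref{2.1}. By \leref{le2.1} and the equations $E_{a,a}v=0$,
$$Qv=\frac1d\sum_{a\neq b}E_{a,b}E_{b,a}v+v'=\sigma^2v+v',\qquad
v'=\sum_{\{a,a'\}\cap\{b,b'\}=\emptyset}\kappa_{a,b,a',b'}E_{a,b}E_{a',b'}v.$$
A term of $v'$ has the nonzero weight $\xi_a+\xi_{a'}-\xi_b-\xi_{b'}$. This weight determines the multisets $\{a,a'\}$ and $\{b,b'\}$, so it is shared by at most four terms. Therefore $v'$ is orthogonal to $v$, and applying \eqref{3.1} twice we get
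$$\|v'\|^2\leq\frac4{d^2}\sum_{a,b,a',b'}\|E_{a,b}E_{a',b'}v\|^2=4\sigma^4.$$
Thus $\|Qv\|^2\leq5\sigma^4$. Since $\Pt Q=0$, we obtain
$$\sigma^2=\langle v,Qv\rangle=\langle v-\Pt v,Qv\rangle\leq\sqrt5\,\sigma^2\|v-\Pt v\|,$$
and so $\|\Pt v\|^2=1-\|v-\Pt v\|^2\leq4/5$.
\end{proof}

For small highest weights there is a better bound.

\begin{Lemma}\label{le3.3}
We have $\|\Pt P\|^2\leq r/d$.
\end{Lemma}

\begin{proof}
We realize $V$ as a submodule of $(\Cset^d)^{\otimes r}\otimes(\overline{\Cset^d})^{\otimes r}$. It is generated by the product of two highest weight vectors, one for the positive and one for the negative part of $\lambda$. The weight $\lambda$ does not occur in $(\Cset^d)^{\otimes(r-1)}\otimes(\overline{\Cset^d})^{\otimes(r-1)}$. Hence $V$ is annihilated by the contraction of any factor $\Cset^d$ with any factor $\overline{\Cset^d}$.

The tensors $w_{j_1}\otimes\cdots\otimes w_{j_r}\otimes\bar w_{k_1}\otimes\cdots\otimes\bar w_{k_r}$ form an orthonormal basis. Such a tensor can have $\Ht$-weight zero only if $j_1=k_i$ for some $i$. Therefore
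\begin{equation}\label{3.3}
\Pt\leq\Omega_1+\cdots+\Omega_r,
\end{equation}
where $\Omega_i$ acts on the first factor $\Cset^d$ and the $i$-th factor $\overline{\Cset^d}$ as the projection $\Omega$ onto $\Span\{w_j\otimes\bar w_j:1\leq j\leq d\}$.

Let $v\in V_0$ be a unit vector. In $\langle v,\Omega_iv\rangle$ we may replace $\Omega$ by the average $\Omega'$ of its conjugates under $T$. The entry of $\Omega$ in row $\xi_a\otimes\bar\xi_b$ and column $\xi_{b'}\otimes\bar\xi_{a'}$ is $\kappa_{a,b,a',b'}$. Averaging retains exactly the entries with $\{a,a'\}=\{b,b'\}$, and these equal $1/d$. Setting $\omega=\sum_a\xi_a\otimes\bar\xi_a$, we find that
$$\Omega'=\frac1d\Bigl(I+\omega\omega^*-\sum_a(\xi_a\otimes\bar\xi_a)(\xi_a\otimes\bar\xi_a)^*\Bigr)\leq\frac1d(I+\omega\omega^*).$$
Since $\omega^*$ is the contraction, $\langle v,\Omega_iv\rangle\leq1/d$. The lemma now follows from \eqref{3.3}.
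\end{proof}

\section{A three-term recurrence relation}\label{se4}

Choose $s_1,\dots,s_d\in\{1,-1\}$ and $z_1,\dots,z_d\in\{0,1\}$, and put
\begin{equation}\label{4.1}
h=\sum_as_ae_{a,a}\in H,\qquad \Pi=\sum_jz_j\et_{j,j}\in\Ht,\qquad y=\Pi h(I-\Pi).
\end{equation}
Then $\Pi$ is an orthogonal projection, $[\Pi,y]=y$, and $h-y-y^*$ commutes with $\Pi$. The Hermitian operator $\rho(\Pi)$ has integer eigenvalues, and we write
$$V=\bigoplus_{n\in\Zset}V^{(n)},\qquad v=\sum_{n\in\Zset}v^{(n)}$$
for its eigenspace decomposition. Note that $\Vt_0\subseteq V^{(0)}$. With $X=\rho(h)$ and $Y=\rho(y)$ we have
$$X=Y+X_0+Y^*,\qquad YV^{(n)}\subseteq V^{(n+1)},\qquad X_0V^{(n)}\subseteq V^{(n)}.$$
A vector $v\in V_0$ satisfies $Xv=0$, that is,
\begin{equation}\label{4.2}
Yv^{(n-1)}+X_0v^{(n)}+Y^*v^{(n+1)}=0\quad\text{ for all }n\in\Zset.
\end{equation}

\begin{Remark}\label{re4.1}
The space $V^{(n)}$ is the sum of the weight spaces of $\Ht$ whose weights $\mu$ lie on the hyperplane $\sum_jz_j\mu_j=n$. Equation \eqref{4.2} has three terms because $H$ maps a weight space of $\Ht$ into the sum of that space and the adjacent ones, as in \cite[Remark 3.1]{I}. For symmetric powers, this adjacency gives the difference equations in \cite[Theorem 6.1]{I}.
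\end{Remark}

A scalar recurrence $yv_{n-1}+x_0v_n+\bar yv_{n+1}=0$ with $y\neq0$ has no nonzero square summable solution. The following lemma is a quantitative substitute for this fact when the coefficients are operators. The first step of its proof is a commutator identity of the kind used in the virial theorem.

\begin{Lemma}\label{le4.2}
Let $v\in V$ be a unit vector such that $Xv=0$, and set
$$\Delta=\|[X,Y-Y^*]v\|+\|[Y,Y^*]v\|.$$
Then for every integer $M\geq1$ we have
\begin{equation}\label{4.3}
\|Yv^{(0)}\|^2\leq\frac{\|Yv\|^2}{M}+M^2\Delta.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Delta_1$ and $\Delta_2$ be the two summands of $\Delta$, and put
$$\beta_n=\|Yv^{(n)}\|^2,\qquad \beta_n'=\|Y^*v^{(n)}\|^2.$$
The operator $[Y,Y^*]$ preserves each $V^{(n)}$, so
\begin{equation}\label{4.4}
|\beta'_n-\beta_n|=|\langle v^{(n)},[Y,Y^*]v\rangle|\leq\Delta_2.
\end{equation}

Fix $n$ and let $v_+=\sum_{m>n}v^{(m)}$. Since $X$ is Hermitian and $Xv=0$,
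\begin{equation}\label{4.5}
|\langle Xv_+,(Y-Y^*)v\rangle|=|\langle v_+,[X,Y-Y^*]v\rangle|\leq\Delta_1.
\end{equation}
Equation \eqref{4.2} shows that $Xv_+=Y^*v^{(n+1)}-Yv^{(n)}$, where the first term is in $V^{(n)}$ and the second one is in $V^{(n+1)}$. The components of $(Y-Y^*)v$ in these two spaces are $Yv^{(n-1)}-Y^*v^{(n+1)}$ and $Yv^{(n)}-Y^*v^{(n+2)}$. Hence the inner product on the left-hand side of \eqref{4.5} equals
$$\langle Y^*v^{(n+1)},Yv^{(n-1)}\rangle-\beta'_{n+1}-\beta_n+\langle Yv^{(n)},Y^*v^{(n+2)}\rangle.$$
The two inner products here have modulus at most $(\beta'_{n+1}+\beta_{n-1})/2$ and $(\beta_n+\beta'_{n+2})/2$, respectively. It follows that
$$\beta_n+\beta'_{n+1}\leq\beta_{n-1}+\beta'_{n+2}+2\Delta_1,$$
and by \eqref{4.4},
\begin{equation}\label{4.6}
\beta_n+\beta_{n+1}\leq\beta_{n-1}+\beta_{n+2}+2\Delta.
\end{equation}

Now let $\gamma_n=\beta_n+\beta_{n+1}$. Inequality \eqref{4.6} says that $\gamma_{n-1}-2\gamma_n+\gamma_{n+1}\geq-2\Delta$, so the sequence $\gamma_n+n^2\Delta$ is convex. In particular,
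$$\beta_0\leq\gamma_0\leq\frac{\gamma_m+\gamma_{-m}}2+m^2\Delta\quad\text{ for }m=1,\dots,M.$$
We average these inequalities and use $\sum_n\gamma_n=2\|Yv\|^2$ to obtain \eqref{4.3}.
\end{proof}

\section{The angle between the zero weight spaces}\label{se5}

We now make the choices in \eqref{4.1} at random. Fix $p\in[0,1]$. The variables $s_a$ and $z_j$ are independent, each $s_a$ is uniform on $\{1,-1\}$, and $z_j=1$ with probability $p$. The expectation is denoted by $\Ex_p$. All constants below are independent of $p$.

\begin{Lemma}\label{le5.1}
For unit vectors $v\in V_0$ and $\vt\in\Vt_0$ we have
\begin{equation}\label{5.1}
\Ex_p\|Y\vt\|^2\leq\sigma^2,\qquad \Ex_p\|Yv^{(0)}\|^2\leq K\sigma^{5/3}.
\end{equation}
\end{Lemma}

\begin{proof}
Put $\hti_{j,k}=w_j^*hw_k=\sum_as_a\bar u_{a,j}u_{a,k}$. Then
\begin{equation}\label{5.2}
y=\sum_{j\neq k}z_j(1-z_k)\hti_{j,k}\,\et_{j,k},\qquad
\Ex_p\bigl[\overline{\hti_{j,k}}\,\hti_{j,k'}\bigr]=\frac1d\sum_a\bar u_{a,k}u_{a,k'}=\frac{\delta_{k,k'}}d.
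\end{equation}
The first inequality in \eqref{5.1} follows from \leref{le3.1}.

Call a random matrix $Z$ \emph{flat} if its entries in the standard basis satisfy $\Ex_p|Z_{a,b}|^2\leq K/d$ for $a\neq b$. Diagonal matrices are flat. Flatness is preserved by multiplication by $h$ on either side, and by linear combinations of boundedly many matrices with bounded random coefficients. We claim that
\begin{equation}\label{5.3}
\Pi,\qquad\Pi h\Pi,\qquad\Pi h\Pi h\Pi\qquad\text{are flat.}
\end{equation}
All diagonal entries of $\Pi$ equal $\tau=d^{-1}\sum_jz_j\in[0,1]$, so $q=\Pi-\tau I$ has zero diagonal. For $a\neq b$, the rows of $U$ being orthogonal,
$$q_{a,b}=\sum_j(z_j-p)u_{a,j}\bar u_{b,j}.$$
This is a sum of $d$ independent centered variables of modulus at most $1/d$. By Hoeffding's inequality, $\Ex_p|q_{a,b}|^6\leq Kd^{-3}$. Thus $q$ is flat, and so is $q^2=(1-2\tau)q+\tau(1-\tau)I$. Averaging first over the signs and then using H\"older's inequality, we find
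\begin{align*}
\Ex_p|(qhq)_{a,b}|^2&=\sum_c\Ex_p|q_{a,c}q_{c,b}|^2\leq\frac Kd,\\
\Ex_p|(qhqhq)_{a,b}|^2&=\Ex_p\Bigl|\sum_{c\neq c'}s_cs_{c'}q_{a,c}q_{c,c'}q_{c',b}\Bigr|^2
\leq2\sum_{c\neq c'}\Ex_p|q_{a,c}q_{c,c'}q_{c',b}|^2\leq\frac Kd.
\end{align*}
Since $h^2=I$, we have
\begin{align*}
\Pi h\Pi&=\tau^2h+\tau(qh+hq)+qhq,\\
\Pi h\Pi h\Pi&=\tau^3I+\tau^2(2q+hqh)+\tau(qhqh+hqhq+q^2)+qhqhq,
\end{align*}
and \eqref{5.3} follows.

Next, $y=\Pi h-\Pi h\Pi$ and $y-y^*=[\Pi,h]$, which gives
\begin{align*}
[h,y-y^*]&=2h\Pi h-2\Pi,\\
[y,y^*]&=\Pi-h\Pi h+\Pi h\Pi h+h\Pi h\Pi-2\Pi h\Pi h\Pi.
\end{align*}
By \eqref{5.3}, these two commutators and $y$ are flat. \leref{le3.1} and the Cauchy--Schwarz inequality yield
$$\Ex_p\|Yv\|^2\leq K\sigma^2,\qquad\Ex_p\Delta\leq K\sigma,$$
with $\Delta$ as in \leref{le4.2}. We take expectations in \eqref{4.3} with $M=\lceil\sigma^{1/3}\rceil$. Since $\sigma\geq1$, we have $M\leq2\sigma^{1/3}$, and the second inequality in \eqref{5.1} follows.
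\end{proof}

The inner product of $v$ and $\vt$ can be recovered from those of $Yv$ and $Y\vt$.

\begin{Lemma}\label{le5.2}
For $v\in V$ and $\vt\in\Vt_0$, the function $\varphi(p)=\Ex_p\langle Yv,Y\vt\rangle$ is a polynomial in $p$ of degree at most $4$, and $\varphi'(0)=\sigma^2\langle v,\vt\rangle$.
\end{Lemma}

\begin{proof}
By \eqref{5.2},
$$\varphi(p)=\sum_{j\neq k}\sum_{j'\neq k'}\Ex_p\bigl[z_jz_{j'}(1-z_k)(1-z_{k'})\bigr]\;
\Ex_p\bigl[\overline{\hti_{j,k}}\,\hti_{j',k'}\bigr]\;\langle\Et_{j,k}v,\Et_{j',k'}\vt\rangle.$$
The second expectation does not depend on $p$. The first one is a polynomial of degree at most $4$. It is divisible by $p^2$ if $j\neq j'$, and it equals $p+O(p^2)$ if $j=j'$. Using the second formula in \eqref{5.2}, we get
$$\varphi'(0)=\frac1d\sum_{j\neq k}\langle v,\Et_{j,k}^*\Et_{j,k}\vt\rangle.$$
We may add the terms with $j=k$, because $\Et_{j,j}\vt=0$. The lemma then follows from \eqref{3.1}.
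\end{proof}

\begin{Theorem}\label{th5.3}
There is an absolute constant $K$ with the following property. Let $d\geq2$ and $U\in\Had$. In every nontrivial irreducible unitary representation of $\Ud$ with $V_0\neq0$ we have
\begin{equation}\label{5.4}
\|\Pt P\|^2\leq\min\Bigl\{\frac45,\ \frac rd,\ \frac K{\sigma^{1/3}}\Bigr\},
\end{equation}
where $r$ and $\sigma$ are defined in Section \ref{se3}. Moreover,
\begin{equation}\label{5.5}
\eta(U)^2\leq\min\Bigl\{\frac45,\ \frac K{d^{1/7}}\Bigr\}.
\end{equation}
\end{Theorem}

\begin{proof}
The first two bounds in \eqref{5.4} are Lemmas \ref{le3.2} and \ref{le3.3}. For the third one, take unit vectors $v\in V_0$ and $\vt\in\Vt_0$. For every choice of $s_a$ and $z_j$ we have $\vt\in V^{(0)}$, hence $Y\vt\in V^{(1)}$ and
$$\langle Yv,Y\vt\rangle=\langle Yv^{(0)},Y\vt\rangle.$$
\leref{le5.1} and the Cauchy--Schwarz inequality give $|\varphi(p)|\leq K\sigma^{11/6}$ for all $p\in[0,1]$. By Markov's inequality for polynomials of degree at most $4$, we have $|\varphi'(0)|\leq32\max_{[0,1]}|\varphi|$. \leref{le5.2} now shows that
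$$|\langle v,\vt\rangle|\leq K\sigma^{-1/6}.$$
Taking the supremum over $v$ and $\vt$ completes the proof of \eqref{5.4}.

Finally, $\sigma^{-1/3}\leq r^{-1/6}$ by \eqref{3.2}, and therefore
$$\|\Pt P\|^2\leq\Bigl(\frac rd\Bigr)^{1/7}\Bigl(\frac K{r^{1/6}}\Bigr)^{6/7}=\frac{K^{6/7}}{d^{1/7}}.$$
This bound does not depend on the representation, which proves \eqref{5.5}.
\end{proof}

The theorem says that the two tori impose almost independent conditions on a random unitary matrix.

\begin{Corollary}\label{co5.4}
Let $f,\tilde f\in L^2(\Ud)$ have mean zero. If $f$ is invariant under left multiplication by $T$, and $\tilde f$ under left multiplication by $\Tt$, then
$$|\langle f,\tilde f\rangle|\leq Kd^{-1/14}\|f\|\,\|\tilde f\|.$$
\end{Corollary}

\begin{proof}
By the Peter--Weyl theorem, the functions of mean zero form an orthogonal sum of nontrivial irreducible representations. Hence $\|\Pt P\|\leq\eta(U)$ on this space, and $\langle f,\tilde f\rangle=\langle\Pt Pf,\tilde f\rangle$.
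\end{proof}

\section{Unitary designs}\label{se6}

Let $\mathcal F_t$ be the span of the matrix coefficients of the representation $g\mapsto g^{\otimes t}\otimes\bar g^{\otimes t}$. We say that a random unitary matrix $g'$ is a \emph{$t$-design with relative error $\varepsilon$} if
\begin{equation}\label{6.1}
\Bigl|\Ex f(g')-\int_{\Ud}f\,dg\Bigr|\leq\varepsilon\int_{\Ud}f\,dg\quad\text{ for every nonnegative }f\in\mathcal F_t.
\end{equation}
In particular, we can take $f(g)=\tr\bigl(A(g^{\otimes t}\otimes I)B(g^{\otimes t}\otimes I)^*\bigr)$, where $A$ and $B$ are positive semidefinite and $I$ acts on an auxiliary space. Thus \eqref{6.1} contains the notion of approximate design in \cite{BHH}. It also bounds by $\varepsilon$ the error in the diamond norm, which is the notion used in \cite{NHKW}. The passage from a gap to a design is standard \cite{BHH,NHKW}, and we include the argument for completeness.

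\begin{Theorem}\label{th6.1}
Let $d\geq2$ and $U\in\Had$, and let $g_\ell$ be as in \eqref{1.1}. For all $t,\ell\geq1$ we have $\delta_t(g_\ell)\leq\eta(U)^{2\ell}$, and $g_\ell$ is a $t$-design with relative error $d^{4t}\eta(U)^{2\ell}$. In particular, there is an absolute constant $K$ such that $g_\ell$ is a $t$-design with relative error $\varepsilon\in(0,1)$ whenever
\begin{equation}\label{6.2}
\ell\geq K\Bigl(t+\frac{\log(1/\varepsilon)}{\log d}\Bigr).
\end{equation}
\end{Theorem}

\begin{proof}
In any unitary representation $\pi$ we have $\Ex\,\pi(g_\ell)=(P\Pt P)^\ell$. If $\pi$ is irreducible and nontrivial, then this operator has norm at most $\eta(U)^{2\ell}$, while the Haar average of $\pi$ vanishes. In the trivial representation both averages equal $1$. This gives the bound on $\delta_t(g_\ell)$.

Let $S$ be the set of inequivalent irreducible constituents of $g^{\otimes t}\otimes\bar g^{\otimes t}$, so that $\sum_{\pi\in S}\dim\pi\leq d^{2t}$. Every $f\in\mathcal F_t$ can be written as
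$$f(g)=\sum_{\pi\in S}\dim\pi\cdot\tr\bigl(\hat f(\pi)\pi(g)\bigr),\qquad\hat f(\pi)=\int_{\Ud}f(g)\pi(g)^*\,dg.$$
The term of the trivial representation is $\int f\,dg$, and $\|\hat f(\pi)\|\leq\int f\,dg$ when $f\geq0$. The left-hand side of \eqref{6.1} is therefore at most
$$\sum_{\pi\in S}(\dim\pi)^2\,\eta(U)^{2\ell}\int_{\Ud}f\,dg\leq d^{4t}\eta(U)^{2\ell}\int_{\Ud}f\,dg.$$

The second bound in \eqref{5.5} gives $\eta(U)^2\leq d^{-1/14}$ for all $d$ beyond an absolute constant. Using the first bound for the remaining values of $d$, we get $\eta(U)^2\leq d^{-c}$ for all $d\geq2$, with an absolute $c>0$. Hence \eqref{6.2} is sufficient with $K=4/c$.
\end{proof}

\begin{Remark}\label{re6.2}
The weights of $g^{\otimes t}\otimes\bar g^{\otimes t}$ have coordinates between $-t$ and $t$. The averages in \thref{th6.1} are therefore unchanged if the eigenvalues of $D_i$ and $\Dt_i$ are independent uniform $m$-th roots of unity with $m>t$.
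\end{Remark}

\section{Explicit examples}\label{se7}

\subsection{}\label{ss7.1}
Let $d=2$. The representations with $V_0\neq0$ are the spaces of spherical harmonics of degree $n$, and $T$ and $\Tt$ act by rotations about two perpendicular axes. Thus $\|\Pt P\|=|L_n(0)|$, where $L_n$ is the Legendre polynomial, and $\eta(U)=|L_2(0)|=1/2$. Here $\sigma^2=n(n+1)$, and $|L_n(0)|$ is of order $n^{-1/2}$ for even $n$. Decay of this kind is the starting point of Lafforgue's proof of strong property (T) \cite{L}. The last bound in \eqref{5.4} is an analogue with a weaker exponent, which holds uniformly in $d$ and $U$.

\subsection{}\label{ss7.2}
Let $W$ be the $N$-th symmetric or exterior power of $\Cset^d$, and let $\{x_n\}$ be its orthonormal weight basis. Since the weights of $W$ have multiplicity one, the projections $x_nx_n^*$ form an orthonormal basis of the zero weight space of $\End(W)$. In this basis the operator $P\pi(U)P$ is the doubly stochastic matrix
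\begin{equation}\label{7.1}
B_{n,m}=|\langle x_n,Ux_m\rangle|^2.
\end{equation}
By Schur's lemma, the only invariants in $\End(W)$ are the scalars. Moreover, $\|P\pi(U)P\|=\|\Pt P\|$ in every representation. Hence $B$ has norm at most $\eta(U)$ on vectors with coordinate sum zero.

Suppose now that $W$ is the symmetric power and that $\sqrt d\,U$ is a real Hadamard matrix whose first row and column consist of ones. Then $(d,\frac1dI,\frac1dI,\sqrt d\,U)$ is a point of the parameter set $\mathcal K_{d-1}$ in \cite{I}. Denote by $\cP(n,m)$ the corresponding Krawtchouk polynomials, indexed here by compositions $n,m$ of $N$ into $d$ parts. Their generating function shows that, up to transposition,
$$B_{n,m}=\frac{(N!)^2}{d^N\,n!\,m!}\,\cP(n,m)^2.$$
The orthogonality relations say that the largest singular value of this matrix is $1$. \thref{th5.3} adds that all the others are at most $\min\{2/\sqrt5,\,Kd^{-1/14}\}$, for every $N$.

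\subsection{}\label{ss7.3}
Let $\Gamma$ be an abelian group of order $d\geq4$, let $\chi$ be a nondegenerate symmetric bicharacter of $\Gamma$, and set $u_{a,j}=\chi(a,j)/\sqrt d$. For the second exterior power, \eqref{7.1} becomes
$$B_{\{a,b\},\{j,k\}}=|u_{a,j}u_{b,k}-u_{a,k}u_{b,j}|^2=\frac2{d^2}\bigl(1-\operatorname{Re}\chi(a-b,j-k)\bigr).$$
Since $d\geq4$, there is a nonzero real even function $f$ on $\Gamma$ such that $f(0)=0$ and $\sum_xf(x)=0$. The vector $F_{\{j,k\}}=f(j-k)$ has coordinate sum zero, and
$$(BF)_{\{a,b\}}=-\frac1d\sum_{x\in\Gamma}\chi(a-b,x)f(x).$$
Parseval's identity gives $\|BF\|=d^{-1/2}\|F\|$. For these matrices, which are the ones considered in \cite{NHKW}, we conclude that
$$d^{-1/2}\leq\eta(U)\leq Kd^{-1/14}.$$
We do not know whether $\eta(U)=O(d^{-1/2})$ for all $U\in\Had$.

\begin{thebibliography}{99}

\bibitem{BH} T.~Baer and J.~Haah, \emph{Random unitary circuits with constant spectral gap}, arXiv:2607.20919.

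\bibitem{BHH} F.~G.~S.~L.~Brand\~ao, A.~W.~Harrow and M.~Horodecki, \emph{Local random quantum circuits are approximate polynomial-designs}, Comm. Math. Phys. \textbf{346} (2016), 397--434.

\bibitem{CHH} C.-F.~Chen, J.~Haah, J.~Haferkamp, Y.~Liu, T.~Metger and X.~Tan, \emph{Incompressibility and spectral gaps of random circuits}, arXiv:2406.07478.

\bibitem{GW} R.~Goodman and N.~R.~Wallach, \emph{Symmetry, representations, and invariants}, Graduate Texts in Mathematics 255, Springer, 2009.

\bibitem{G} R.~C.~Griffiths, \emph{Orthogonal polynomials on the multinomial distribution}, Austral. J. Statist. \textbf{13} (1971), 27--35.

\bibitem{GKT} A.~Gulati, D.~Khurana and K.~Tomer, \emph{How to build pseudorandom unitaries in Microcrypt}, arXiv:2610.03711.

\bibitem{HLT} J.~Haah, Y.~Liu and X.~Tan, \emph{Efficient approximate unitary designs from random Pauli rotations}, arXiv:2402.05239.

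\bibitem{I} P.~Iliev, \emph{A Lie-theoretic interpretation of multivariate hypergeometric polynomials}, Compos. Math. \textbf{148} (2012), 991--1002.

\bibitem{IT} P.~Iliev and P.~Terwilliger, \emph{The Rahman polynomials and the Lie algebra $\mathfrak{sl}_3(\Cset)$}, Trans. Amer. Math. Soc. \textbf{364} (2012), 4225--4238.

\bibitem{JLS} Z.~Ji, Y.-K.~Liu and F.~Song, \emph{Pseudorandom quantum states}, in: Advances in Cryptology -- CRYPTO 2018, Springer, 2018, 126--152.

\bibitem{KT} A.~I.~Kostrikin and P.~H.~Tiep, \emph{Orthogonal decompositions and integral lattices}, de Gruyter, Berlin, 1994.

\bibitem{L} V.~Lafforgue, \emph{Un renforcement de la propri\'et\'e (T)}, Duke Math. J. \textbf{143} (2008), 559--602.

\bibitem{NHKW} Y.~Nakata, C.~Hirche, M.~Koashi and A.~Winter, \emph{Efficient quantum pseudorandomness with nearly time-independent Hamiltonian dynamics}, Phys. Rev. X \textbf{7} (2017), 021006; arXiv:1609.07021.

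\bibitem{NHMW} Y.~Nakata, C.~Hirche, C.~Morgan and A.~Winter, \emph{Unitary $2$-designs from random $X$- and $Z$-diagonal unitaries}, J. Math. Phys. \textbf{58} (2017), 052203.

\end{thebibliography}

\end{document}
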